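# On the 3D Weyl particle in a 3D box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-adjoint boundary conditions for the full Weyl Hamiltonian in a three-dimensional box, without reduction to a Cartesian axis. We write their most general family in a form that reduces to the known U(2) family in one dimension. We then determine the largest gap that a confining boundary condition can leave in the essential spectrum. For a cube of side $\ell$ it is exactly $\pi\hbar c/2\ell$, and for a ball of radius $R$ it is exactly $\hbar c/R$. The upper bound $\hbar c/R$ holds in every bounded open set containing such a ball, with any bounded potential and with no regularity assumption on the wall or the boundary condition. We construct optimal boundary conditions and prove that they are self-adjoint.

## I. Introduction

The two-component equation introduced by Weyl in 1929 [1] describes a massless fermion of a single chirality. The bag boundary condition of 1974 [2] mixes the two chiralities, so it cannot confine such a particle. A flat wall can reflect it, but must select a tangent direction [3,4]. Half-spaces and wires have since been studied in connection with Weyl semimetals [4,5,6].

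In 2020, De Vincenzo [7] considered a 3D Weyl particle in a cube, with wave functions depending on only one Cartesian coordinate. The self-adjoint boundary conditions of each reduced Hamiltonian form a U(2) family. Those that cancel the probability current at the walls are called confining. They give simple energy levels with spacing $\pi\hbar c/\ell$ (see also Ref. [8]).

For the unreduced problem, the closest work is that of Große, Uribe and Van Den Bosch [9]. They proved that a smooth bounded domain admits a smooth local self-adjoint boundary condition exactly when its boundary carries a unit tangent vector field. They also proved that no such condition is elliptic. The obstruction to ellipticity has a K-homological formulation [10], and anomalies give related obstructions in field theory [11]. Essential spectrum in bounded domains has been computed for particular Dirac operators with zigzag or critical shell conditions [12,13]. These works suggest that a confined Weyl particle has essential spectrum, but they do not locate it. Moreover, the conditions of Ref. [9] are not available in a ball or a cube.

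We treat the unreduced operator and all of its confining boundary conditions. By a *gap* we mean an open interval free of essential spectrum. Our main result is that the greatest possible length of a gap is

$$
\Delta_{\rm cube}=\frac{\pi\hbar c}{2\ell},\qquad \Delta_{\rm ball}=\frac{\hbar c}{R},\tag{1}
$$

and that both values are attained. Thus every longer energy window contains infinitely many independent states, whatever the confining wall. To our knowledge, no bound of this kind was known, even with a non-optimal constant.

Several ideas are borrowed. Bounding a gap by an index goes back to Vafa and Witten [14], and Bär [15] obtained sharp bounds on closed manifolds using maps to spheres. Our auxiliary operator is of Callias type [16], and we localize it in the manner of Witten [17]. Our optimal conditions are built from zigzag operators [12].

In section II, we present the general family and characterize confinement. The upper bounds are proved in section III, and the optimal conditions are constructed in section IV. Section V contains our conclusions, and two technical steps are proved in the appendix.

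## II. Results pertaining to the unreduced Weyl Hamiltonian

We set $\hbar=c=1$, fix a unit of length, and write $p_j=-\mathrm i\partial_j$ and $D=\boldsymbol\sigma\cdot\mathbf p$. The other chirality corresponds to $-D$ and needs no separate treatment. Scalar products are antilinear in the first entry.

Let $\Omega\subset\mathbb R^3$ be bounded and open. Because $\|D\varphi\|=\|\nabla\varphi\|$ for compactly supported $\varphi$, the minimal operator $\hat H_{\min}$ has domain $H^1_0(\Omega)^2$. Its adjoint $\hat H_{\max}$ acts on all $\psi\in L^2(\Omega)^2$ with $D\psi\in L^2(\Omega)^2$. A self-adjoint boundary condition is a self-adjoint operator $\hat H$ with $\hat H_{\min}\subset\hat H\subset\hat H_{\max}$. The boundary term is

$$
B(\psi,\varphi)\equiv\langle\psi,D\varphi\rangle-\langle D\psi,\varphi\rangle,\tag{2}
$$

which equals $-\mathrm i\oint\psi^\dagger\,\boldsymbol\sigma\cdot\mathbf n\,\varphi\,\mathrm dS$ for regular functions and walls.

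### A. The most general family in a 3D box

Let $\Omega=\prod_j(-a_j,a_j)$, with sides $\ell_j=2a_j$. For each unit vector $\boldsymbol\omega$, choose a unit spinor with $\boldsymbol\sigma\cdot\boldsymbol\omega\,\xi_\omega=\xi_\omega$, and put $e^\pm_\omega=\mathrm e^{\mp\boldsymbol\omega\cdot\mathbf r}\xi_\omega$. We encode the boundary values of $\psi$ in two functions on the unit sphere,

$$
(b_\pm\psi)(\boldsymbol\omega)=B(e^\pm_\omega,\psi).
$$

Let $\mathcal K$ be the Hilbert space of functions on the sphere with reproducing kernel

$$
\langle e^\pm_\omega,e^\pm_{\omega'}\rangle=\xi_\omega^\dagger\xi_{\omega'}\prod_{j=1}^3\frac{2\sinh[(\omega_j+\omega_j')a_j]}{\omega_j+\omega_j'}.
$$

**Result 1.** *The self-adjoint boundary conditions in the box correspond one-to-one to the unitary operators $\hat U$ on $\mathcal K$, through*

$$
b_-\psi=\hat U\,b_+\psi.\tag{3}
$$

This is a concrete form of von Neumann's theorem [18]. That theorem states that each $\psi\in\mathcal D(\hat H_{\max})$ is uniquely $\psi^0+\psi^++\psi^-$, with $\psi^0\in\mathcal D(\hat H_{\min})$ and $\psi^\pm\in\mathcal N_\pm=\ker(\hat H_{\max}\mp\mathrm i)$. The self-adjoint domains are obtained by requiring $\psi^-$ to be the image of $\psi^+$ under a unitary map. Now $e^\pm_\omega\in\mathcal N_\pm$ and $b_\pm\psi=\pm2\mathrm i\langle e^\pm_\omega,\psi^\pm\rangle$. Hence it suffices to show that the $e^\pm_\omega$ span dense subspaces of $\mathcal N_\pm$. The inversion $\mathbf r\to-\mathbf r$ exchanges the two signs.

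Let $\psi\in\mathcal N_+$ be orthogonal to every $e^+_\omega$. Extend it by zero and put $w=(D+\mathrm i)^{-1}\psi\in H^1(\mathbb R^3)^2$. The free resolvent has kernel $(D-\mathrm i)\,\mathrm e^{-|\mathbf r|}/4\pi|\mathbf r|$, so for large $s$,

$$
w(-s\boldsymbol\omega)=-\frac{\mathrm i\,\mathrm e^{-s}}{4\pi s}\left[2\xi_\omega\langle e^+_\omega,\psi\rangle+O(s^{-1})\right]=O(\mathrm e^{-s}s^{-2}).
$$

Outside the box, $\nabla^2w=w$. For large $s$, each spherical harmonic coefficient of $w$ is therefore a multiple of a modified spherical Bessel function asymptotic to $\mathrm e^{-s}/s$, and must vanish. By analyticity, $w=0$ outside the box, so $w\in H^1_0(\Omega)^2$. Then $\|\psi\|^2=\langle(D-\mathrm i)\psi,w\rangle=0$, which proves Result 1.

For functions of $z$ alone, only $\boldsymbol\omega=\pm\mathbf e_z$ remain, and $\mathcal K$ becomes $\mathbb C^2$. Let $\psi_{\rm out}$ consist of the top component at the right end and the bottom component at the left end, and define $\psi_{\rm in}$ with the ends exchanged. Then $b_\pm\psi=-\mathrm i(\mathrm e^{\mp\ell/2}\psi_{\rm out}-\mathrm e^{\pm\ell/2}\psi_{\rm in})$. Equation (3) becomes Eq. (35) of Ref. [7], with

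$$
\hat A_3\sigma_x=(1-\mathrm e^{-\ell}\hat U)^{-1}(\mathrm e^{-\ell}-\hat U).
$$

This relation is a bijection of U(2).

### B. Confining boundary conditions

Let $\Omega$ again be any bounded open set. We call $\hat H$ *confining* if the normal component of the current $\psi^\dagger\boldsymbol\sigma\psi$ vanishes on the wall as a distribution. Precisely, we require $B(\psi,f\psi)=0$ for all $\psi\in\mathcal D(\hat H)$ and $f\in C^\infty(\mathbb R^3)$.

By polarization, this means that $B(\varphi,f\psi)=0$ for all $\varphi,\psi\in\mathcal D(\hat H)$. Because $\hat H$ is self-adjoint, confinement is equivalent to

$$
f\,\mathcal D(\hat H)\subset\mathcal D(\hat H)\quad\text{for all } f\in C^\infty(\mathbb R^3).\tag{4}
$$

This covers every self-adjoint pointwise condition, continuous or not. It excludes the periodic condition, whose spectrum is discrete.

## III. Upper bounds on the gaps of a confined 3D Weyl particle

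**Result 2.** *Let $\Omega$ be bounded and open, and suppose that one of the following holds:*

1. *$\Omega$ contains an open ball of radius $R$.*
2. *$\Omega$ is connected and smooth, and there is a smooth map of nonzero degree from $\partial\Omega$ to the sphere of radius $R$ that does not increase lengths.*
3. *$\Omega$ is a box with sides $\ell_1\le\ell_2\le\ell_3$, and $R=(\ell_1+\ell_2)/\pi$.*

*Then, for every confining $\hat H$, every bounded Hermitian matrix potential $V$ and every $E\in\mathbb R$,*

$$
\operatorname{dist}\big(E,\operatorname{spec}_{\rm ess}(\hat H+V)\big)\le\frac1{2R}.\tag{5}
$$

*In particular, no gap is longer than $1/R$.*

### A. An index argument

Introduce a second set of Pauli matrices $\tau_j$, acting on an auxiliary factor $\mathbb C^2$. For a smooth map $\boldsymbol\Phi:\mathbb R^3\to\mathbb R^3$, define the Hermitian matrix

$$
M_\Phi=\sum_j\sigma_j\otimes(\boldsymbol\tau\cdot\partial_j\boldsymbol\Phi).
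$$

We first prove Eq. (5) assuming that there is a map with the following properties.

(a) On $\partial\Omega$, one has $|\boldsymbol\Phi|\ge R$ and $M_\Phi\le1$.

(b) There is a smooth map $\boldsymbol\Phi_0$ such that no map on the segment from $\boldsymbol\Phi$ to $\boldsymbol\Phi_0$ has a zero on $\partial\Omega$. The zeros of $\boldsymbol\Phi_0$ in $\Omega$ are $\mathbf r_1,\dots,\mathbf r_n$, with $n\ge1$, and $\boldsymbol\Phi_0=\mathbf r-\mathbf r_m$ near $\mathbf r_m$.

Only a one-sided bound on $M_\Phi$ is required. This is what produces the sharp constant.

We use two standard facts [19]. First, a closed operator $Q$ has closed range and finite-dimensional kernel exactly when it has no singular sequence, that is, no normalized, weakly null $\psi_i$ with $Q\psi_i\to0$. Second, its index, an element of $\mathbb Z\cup\{-\infty\}$, is constant along any norm-continuous path of bounded perturbations within this class.

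Put $A=(\hat H+V-E)\otimes1$ and $Q=A-\mathrm i\kappa\,\boldsymbol\tau\cdot\boldsymbol\Phi$, with $\kappa\ge0$. By Eq. (4), $\boldsymbol\tau\cdot\boldsymbol\Phi$ preserves $\mathcal D(A)$, and $\mathrm i[A,\boldsymbol\tau\cdot\boldsymbol\Phi]=M_\Phi$. Hence

$$
\|Q\psi\|^2=\|A\psi\|^2+\kappa^2\big\||\boldsymbol\Phi|\psi\big\|^2-\kappa\langle\psi,M_\Phi\psi\rangle.\tag{6}
$$

Suppose that Eq. (5) fails. Then there is $d>1/2R$ such that the spectral projection of $A$ onto $[-d,d]$ has finite rank.

*The index of $Q$ is zero.* Suppose that $\psi_i$ is a singular sequence for $Q$. Weak convergence gives $\liminf\|A\psi_i\|\ge d$. Also, $D\psi_i$ is bounded, so $\psi_i$ is bounded in $H^1_{\rm loc}(\Omega)$. By Rellich's theorem, it tends to zero in $L^2$ on compact subsets of $\Omega$. Its mass therefore concentrates at $\partial\Omega$, and Eq. (6) and (a) give

$$
0\ge d^2+\kappa^2R^2-\kappa\ge d^2-\frac1{4R^2}>0.
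$$

Thus there is no singular sequence for any $\kappa\ge0$. The index is zero at $\kappa=0$ by self-adjointness, and so it is zero for all $\kappa$.

For large $\kappa$, the matrix $\kappa^2|\boldsymbol\Phi|^2-\kappa M_\Phi$ is strictly positive on $\partial\Omega$ along the whole segment in (b). The same argument excludes singular sequences along this segment. Therefore $Q_0=A-\mathrm i\kappa\,\boldsymbol\tau\cdot\boldsymbol\Phi_0$ has index zero for all large $\kappa$.

*The operator $Q_0$ is bounded below.* Take a smooth partition of unity $\chi_0,\dots,\chi_n$. For $m\ge1$, let $\chi_m$ equal 1 near $\mathbf r_m$ and be supported in a small ball inside $\Omega$ on which $\boldsymbol\Phi_0=\mathbf r-\mathbf r_m$.

The matrix $\sum_j\sigma_j\otimes\tau_j$ equals $1$ on the triplet and $-3$ on the singlet, and $-\nabla^2+\kappa^2|\mathbf r|^2\ge3\kappa$. Consequently, for $\varphi=\chi_m\psi\in H^1_0$,

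$$
\big\|[D-\mathrm i\kappa\,\boldsymbol\tau\cdot(\mathbf r-\mathbf r_m)]\varphi\big\|^2\ge2\kappa\|\varphi\|^2 .
$$

On the support of $\chi_0$ in $\overline\Omega$, $|\boldsymbol\Phi_0|$ is bounded below. Equation (6) then gives $\|Q_0\chi_0\psi\|^2\ge2\kappa\|\chi_0\psi\|^2$ for large $\kappa$. The operators $V-E$ and $[Q_0,\chi_m]$ are bounded independently of $\kappa$. Summing over $m$, we obtain, for some $c_0>0$ and all large $\kappa$,

$$
\|Q_0\psi\|\ge c_0\sqrt\kappa\,\|\psi\|.\tag{7}
$$

*The contradiction.* Being injective with closed range and index zero, $Q_0$ is invertible. Hence $Q_0^\dagger$ also satisfies Eq. (7). Let $\zeta$ be the singlet, so that $(\sigma_j+\tau_j)\zeta=0$. Then

$$
[D+\mathrm i\kappa\,\boldsymbol\tau\cdot(\mathbf r-\mathbf r_1)]\,\mathrm e^{-\kappa|\mathbf r-\mathbf r_1|^2/2}\zeta=0 .
$$

The function $\psi=\chi_1\mathrm e^{-\kappa|\mathbf r-\mathbf r_1|^2/2}\zeta$ therefore satisfies $\|Q_0^\dagger\psi\|\le C\|\psi\|$ uniformly for large $\kappa$. This contradicts Eq. (7) for $Q_0^\dagger$ and proves Eq. (5) under (a) and (b).

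### B. The choice of the map

In case 1, take $\boldsymbol\Phi=\boldsymbol\Phi_0=\mathbf r-\mathbf r_1$, where $\mathbf r_1$ is the center of the ball.

For the other cases, we use an algebraic observation. Let $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ be a positively oriented orthonormal frame at a point of the wall, with $\mathbf e_3$ normal. Suppose that the tangential derivative of $\boldsymbol\Phi$ has norm at most 1 and that

$$
\partial_3\boldsymbol\Phi=\partial_1\boldsymbol\Phi\times\partial_2\boldsymbol\Phi.\tag{8}
$$

After rotating the tangent frame, we have $\partial_j\boldsymbol\Phi=s_j\mathbf f_j$ for $j=1,2$, with orthonormal $\mathbf f_j$ and $0\le s_j\le1$. The matrices $\alpha_j=(\boldsymbol\sigma\cdot\mathbf e_j)\otimes(\boldsymbol\tau\cdot\mathbf f_j)$ are commuting Hermitian involutions, and

$$
\alpha_1\alpha_2=-(\boldsymbol\sigma\cdot\mathbf e_3)\otimes\boldsymbol\tau\cdot(\mathbf f_1\times\mathbf f_2).
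$$

It follows that

$$
1-M_\Phi=(1-s_1\alpha_1)(1-s_2\alpha_2)\ge0.\tag{9}
$$

In case 2, compose the given map with a reflection, if necessary, to make its degree $n$ positive. Extend it smoothly with the normal derivative (8). This gives (a).

For (b), we use Hopf's extension theorem [20]: a map of total degree zero from the boundary of a compact connected oriented 3-manifold to $S^2$ extends over the manifold. Remove $n$ small balls from $\Omega$ and prescribe $\mathbf r-\mathbf r_m$ on them. The theorem supplies a map $\boldsymbol\Phi_0$ that has no other zeros in $\Omega$ and equals $\boldsymbol\Phi$ on $\partial\Omega$.

In case 3, there is a continuous map $\boldsymbol\phi$ from $\partial\Omega$ to the sphere of radius $R$ that does not increase lengths and satisfies $\boldsymbol\phi(\mathbf r)\cdot\mathbf r\ge0$ (see appendix, subsection A). It remains to smooth it at the edges.

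Let $P$ be the nearest-point projection onto the closed box. Near $\partial\Omega$, the map

$$
(1+\epsilon)^{-1}\boldsymbol\phi\big(P((1+\epsilon)\mathbf r)\big)
$$

is well defined and locally 1-Lipschitz. It is independent of $x_j$ near the closed faces $x_j=\pm a_j$. Mollification on a sufficiently small scale gives a smooth map $\mathbf F$ with the same properties, which we extend to $\mathbb R^3$ with a cutoff. Using cyclic indices, put

$$
\boldsymbol\Phi=\mathbf F-\sum_{j=1}^3\frac{a_j}{\pi}\sin\Big(\frac{\pi x_j}{a_j}\Big)\,\partial_{j+1}\mathbf F\times\partial_{j+2}\mathbf F .
$$

Near the faces $x_j=\pm a_j$, only the $j$th term of the sum survives. On these faces $\boldsymbol\Phi=\mathbf F$ and Eq. (8) holds, so $M_\Phi\le1$ on all of $\partial\Omega$.

As $\epsilon\to0$, $\boldsymbol\Phi$ tends uniformly to $\boldsymbol\phi$ on $\partial\Omega$. Thus (a) holds with any radius smaller than $R$. Because $\boldsymbol\phi\cdot\mathbf r\ge0$, (b) holds with $\boldsymbol\Phi_0=\mathbf r$. Letting the radius increase to $R$ completes the proof of Result 2.

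## IV. Boundary conditions with the largest gap

**Result 3.** *In a ball of radius $R$, there is a confining self-adjoint boundary condition with no spectrum in $(-1/2R,1/2R)$. In a box with sides $\ell,\ell,\ell_3$, there is one with no essential spectrum in $(-\pi/4\ell,\pi/4\ell)$.*

Together with Result 2, this proves Eq. (1). It also shows that $\pi/2\ell$ is the optimal gap whenever $\ell_3\ge\ell$.

In this section, $(u,v)$ denotes the components of a spinor in the eigenbasis $(1,\pm\mathrm i)^{\rm T}/\sqrt2$ of $\sigma_y$. We also use the fact that test functions supported away from the $z$-axis are dense in $H^1_0(\Omega)$, as a logarithmic cutoff shows.

### A. In a ball

In cylindrical coordinates $(\rho,\vartheta,z)$, remove the factor $\rho^{-1/2}\mathrm e^{-\mathrm i\vartheta\sigma_z/2}$ from the wave function. The measure becomes $\mathrm d\rho\,\mathrm dz\,\mathrm d\vartheta$, and

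$$
D=\begin{bmatrix}J/\rho&p_z-\mathrm ip_\rho\\ p_z+\mathrm ip_\rho&-J/\rho\end{bmatrix}.
$$

Here $J=-\mathrm i\partial_\vartheta$ acts on antiperiodic functions, so $|J|\ge1/2$. Let $T$ be the closure of $\rho^{1/2}(p_z-\mathrm ip_\rho)\rho^{1/2}$ on test functions in the open meridian half-disk. Define

$$
Y=\begin{bmatrix}J&T\\T^\dagger&-J\end{bmatrix}.
$$

On each eigenspace of $J$, the off-diagonal part is self-adjoint and anticommutes with the bounded diagonal part. Hence $Y$ is self-adjoint on the intersection of the domains of these parts, and $\|Yw\|\ge\|Jw\|\ge\|w\|/2$.

The operator $\rho^{1/2}Y^{-1}\rho^{1/2}$ is then self-adjoint and injective, with norm at most $2R$. Its inverse $\hat H=\rho^{-1/2}Y\rho^{-1/2}$ is self-adjoint and has no spectrum in $(-1/2R,1/2R)$. Its domain is

$$
\mathcal D(\hat H)=\{\rho^{1/2}w:\ w\in\mathcal D(Y),\ \rho^{-1/2}Yw\in L^2\}.
$$

It acts as $D$ on test functions supported away from the axis, so it extends $\hat H_{\min}$. Finally, a function $f\in C^\infty(\mathbb R^3)$ preserves $\mathcal D(Y)$, and $[Y,f]$ is $\rho$ times a bounded matrix. Thus Eq. (4) holds.

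Away from the poles, the boundary condition is $v=0$, that is, $\boldsymbol\sigma\cdot\mathbf e_\vartheta\,\psi=\psi$.

### B. In a square box

Let $\Omega=(-a,a)^2\times(-b,b)$, with $\ell=2a$. The boundary condition will be

$$
\boldsymbol\sigma\cdot\mathbf t\,\psi=\psi\quad\text{on }\partial\Omega,\tag{10}
$$

where $\mathbf t$ is the horizontal unit vector running counterclockwise along the squares $\max(|x|,|y|)=\text{const}$. This field is discontinuous, so the domain must be specified carefully.

**The domain in one sector.** The diagonal planes cut the box into four sectors. One of them is

$$
S=\{|y|<x<a,\ |z|<b\},
$$

in which $\mathbf t=\mathbf e_y$. It lies in the tube $\mathcal C=\{(x,z)\in\Sigma,\ y\in\mathbb R\}$, where $\Sigma=(0,a)\times(-b,b)$.

The operator $L=p_z-\mathrm ip_x$ is closed on $H^1_0(\Sigma)$, and $L^\dagger L$ is the Dirichlet Laplacian. As in subsection A, now after a Fourier transformation in $y$,

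$$
\hat H_{\mathcal C}=\begin{bmatrix}p_y&L\\L^\dagger&-p_y\end{bmatrix}
$$

is self-adjoint. Its domain $\mathcal T$ is given by $v\in H^1_0(\mathcal C)$ and $u,\ p_yu,\ (p_z+\mathrm ip_x)u\in L^2(\mathcal C)$. Bounded Lipschitz functions preserve $\mathcal T$. With $G=(p_y^2+L^\dagger L+1)^{-1}$, one has

$$
(\hat H_{\mathcal C}-\mathrm i)^{-1}=\begin{bmatrix}(p_y-\mathrm i)^{-1}(1-LGL^\dagger)&LG\\ GL^\dagger&-(p_y-\mathrm i)G\end{bmatrix},\tag{11}
$$

where products are understood as their bounded extensions.

For $\varphi\in\mathcal T$, we have $\partial_y\varphi\in L^2$, so $t\mapsto\varphi(x,\pm x+t,z)$ is continuous with values in $L^2(\Sigma)^2$. We denote its value at $t=0$ by $\varphi_\pm$. From now on, $\langle\cdot,\cdot\rangle$ refers to $L^2(S)$ and $(\cdot,\cdot)$ to $L^2(\Sigma)$. For $\psi,\varphi\in\mathcal T$,

$$
\langle\psi,D\varphi\rangle-\langle D\psi,\varphi\rangle=-\mathrm i\sum_\pm(\psi_\pm,\nu_\pm\varphi_\pm),\qquad\nu_\pm=-\sigma_x\pm\sigma_y.\tag{12}
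$$

To see this, multiply $\psi$ by a cutoff that falls linearly from 1 to 0 on $0<|y|-x<\epsilon$, use the symmetry of $\hat H_{\mathcal C}$, and let $\epsilon\to0$.

Let $\mathcal W$ consist of those $\psi\in L^2(S)^2$, with $D\psi\in L^2(S)^2$, for which there are $\psi_\pm\in L^2(\Sigma)^2$ such that Eq. (12) holds for every $\varphi\in\mathcal T$. The traces $\psi_\pm$ are unique because $\nu_\pm$ are invertible. Smooth functions preserve $\mathcal W$ and multiply the traces.

Every $\psi\in\mathcal W$ is a limit of elements of $\mathcal T$, with $L^2$ convergence of $\psi$, $D\psi$ and $\psi_\pm$ (see appendix, subsection B). Consequently, Eq. (12) holds for all $\psi,\varphi\in\mathcal W$.

**A reflection identity.** Put $\Lambda=\mathrm e^{-\mathrm i\pi\sigma_z/4}$. Direct multiplication gives

$$
\nu_+=\sqrt2\,\sigma_y\Lambda^\dagger,\qquad\nu_-=-\sqrt2\,\sigma_y\Lambda,\qquad\Lambda^\dagger\nu_+\Lambda=-\nu_-.\tag{13}
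$$

The reflection $(\Pi\psi)(x,y,z)=\sigma_y\psi(x,-y,z)$ preserves $\mathcal T$ and $\mathcal W$, and it anticommutes with $D$. Also, $(\Pi\psi)_\pm=\sigma_y\psi_\mp$. Applying Eq. (12) to $\Pi\psi$ and $\psi$, we obtain

$$
\operatorname{Re}\langle\Pi\psi,D\psi\rangle=\sqrt2\,\operatorname{Im}(\Lambda\psi_-,\psi_+).\tag{14}
$$

**The operator in the box.** Let $\mathcal D(\hat H)$ consist of the functions that belong, in each sector, to the rotated copy of $\mathcal W$, and whose traces from adjacent sectors agree. Let $\hat H$ act as $D$ in each sector. This domain satisfies Eq. (4) and contains the test functions supported away from the axis.

The quarter turn about the $z$-axis commutes with $\hat H$. Its fourth power on spinors is $-1$, so its eigenvalues are $\mathrm e^{\mathrm i\theta}$, with $\theta=\pm\pi/4,\pm3\pi/4$. Hence $\hat H$ is the direct sum of four operators $\hat H_\theta$ in $L^2(S)^2$, with

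$$
\mathcal D(\hat H_\theta)=\{\psi\in\mathcal W:\ \delta\psi=0\},\qquad\delta\psi\equiv\psi_+-\mathrm e^{\mathrm i\theta}\Lambda\psi_-.
$$

**Self-adjointness.** If $\delta\psi=0$, Eq. (13) shows that the sum in Eq. (12) equals $(\psi_+,\nu_+\delta\varphi)$. Thus $\hat H_\theta$ is symmetric.

For $\varphi\in\mathcal T$, put $N=\|(D\pm\mathrm i)\varphi\|+\|\delta\varphi\|$. Because $\sqrt2\,|\sin\theta|=1$, Eq. (14) gives

$$
\|\varphi_-\|^2\le\|\varphi\|\,\|D\varphi\|+\sqrt2\,\|\varphi_-\|\,\|\delta\varphi\|,\tag{15}
$$

and so $\|\varphi_-\|\le C(\|\varphi\|+N)$. Equations (12) and (13) also give

$$
|\operatorname{Im}\langle\varphi,D\varphi\rangle|\le C\|\delta\varphi\|\,(\|\varphi_-\|+\|\delta\varphi\|).
$$

Taking the imaginary part of $\langle\varphi,(D\pm\mathrm i)\varphi\rangle$, we find $\|\varphi\|^2\le CN(\|\varphi\|+N)$. Therefore $\|\varphi\|\le C'N$.

Given $F\in L^2(S)^2$, the number $\langle F,\varphi\rangle$ is thus a bounded linear functional of the pair $((D\pm\mathrm i)\varphi,\delta\varphi)$. By Riesz's theorem, there are square integrable $\psi$ and $\psi_+$ such that

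$$
\langle F,\varphi\rangle=\langle\psi,(D\pm\mathrm i)\varphi\rangle+\mathrm i(\psi_+,\nu_+\delta\varphi)\quad\text{for all }\varphi\in\mathcal T .
$$

With $\psi_-=\mathrm e^{-\mathrm i\theta}\Lambda^\dagger\psi_+$, this says that $\psi\in\mathcal D(\hat H_\theta)$ and $(D\mp\mathrm i)\psi=F$. Hence each $\hat H_\theta$ is self-adjoint. It follows that $\hat H$ is self-adjoint, extends $\hat H_{\min}$, and is confining.

**The gap.** Let $|E|<\pi/8a$, and suppose that $\psi_i=(u_i,v_i)$ is a singular sequence for $\hat H_\theta-E$. Its traces are bounded by Eq. (15), which also holds on $\mathcal W$.

First, $v_i\to0$. Indeed, extend $v_i$ by zero to $\mathcal C$ and put

$$
\varphi_i=\big(LGv_i,\,-(p_y+\mathrm i)Gv_i\big),
$$

so that $(\hat H_{\mathcal C}+\mathrm i)\varphi_i=(0,v_i)$. Fourier expansion shows that $G$ maps $L^2(\mathcal C)$ boundedly into $H^2(\mathcal C)$. Thus $\varphi_i$ is weakly null in $H^1$, and by compactness it tends to zero in $L^2(S)$, as do its traces in $L^2(\Sigma)$. By Eq. (12),

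$$
\|v_i\|^2=\langle\psi_i,(D+\mathrm i)\varphi_i\rangle\to0 .
$$

Second, the traces of $\psi_i$ tend to zero. Applying Eq. (14) to $\mathrm e^{-\mathrm iEy}\psi_i$ gives

$$
\sqrt2\left|\int_\Sigma\sin(\theta-2Ex)\,|\psi_{i,-}|^2\right|\le\|(D-E\sigma_y)\psi_i\|\le\|(D-E)\psi_i\|+2|E|\,\|v_i\|\to0 .
$$

Because $|2Ex|\le2|E|a<\pi/4$, the sine has a fixed sign and is bounded away from zero. Hence $\psi_{i,\pm}\to0$.

Third, apply Eq. (12) to $\psi_i$ and $y\psi_i$. The boundary terms tend to zero, so

$$
-\mathrm i\langle\psi_i,\sigma_y\psi_i\rangle+2\mathrm i\operatorname{Im}\langle y\psi_i,(D-E)\psi_i\rangle\to0 .
$$

Therefore $\|u_i\|^2-\|v_i\|^2\to0$. Together with $v_i\to0$, this contradicts $\|\psi_i\|=1$. Since $\pi/8a=\pi/4\ell$, Result 3 is proved.

## V. Conclusions

The U(2) families of Ref. [7] are the one-dimensional form of the family (3). The spectra of their confining members, however, differ qualitatively from those of the full problem. In the reduced cube, the levels are simple and spaced by $\pi\hbar c/\ell$. In the full cube, every closed interval of half that length meets the essential spectrum, for every confining wall and every bounded potential. The condition (10) shows that this length cannot be lowered.

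The bound is also attained in a ball and in every box with $\ell_1=\ell_2\le\ell_3$. For $\ell_1<\ell_2$, we have proved the upper bound $\pi\hbar c/(\ell_1+\ell_2)$ but have not shown that it is attained. Nor have we decided whether the condition (10) has isolated eigenvalues inside its gap.

## VI. Appendix

### A. On a map from the surface of the box to a sphere

Truncating $x_3$ to $[-a_2,a_2]$ maps $\partial\Omega$ onto the surface of a box with $a_3=a_2$. It preserves closed octants and does not increase lengths. After scaling, we may therefore assume that $a_3=a_2$ and $a_1+a_2=\pi/2$. Then $R=1$ and $a_2\ge\pi/4$.

The sign changes and the exchange $x_2\leftrightarrow x_3$ generate a reflection group with fundamental chamber $\{x_1\ge0,\ x_2\ge x_3\ge0\}$. In the coordinates $s=x_2+a_1-x_1$ and $t=x_3$, the part of $\partial\Omega$ in this chamber unfolds isometrically onto

$$
\mathcal P=\{0\le s\le\pi/2,\ 0\le t\le\min(s,a_2)\}.
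$$

The function $\arctan(\sin s)$ is concave on $[0,\pi/2]$ and is at most $\min(s,\pi/4)$. Hence

$$
\mathcal P_0=\{0\le s\le\pi/2,\ 0\le t\le\arctan(\sin s)\}
$$

is a convex subset of $\mathcal P$. The nearest-point projection $\mathcal P\to\mathcal P_0$ is 1-Lipschitz. It sends the lower, right and upper boundaries of $\mathcal P$ into the corresponding boundaries of $\mathcal P_0$.

Follow this projection by

$$
(s,t)\mapsto(\cos s\cos t,\ \sin s\cos t,\ \sin t).
$$

The induced metric is $\cos^2t\,\mathrm ds^2+\mathrm dt^2$, so lengths do not increase. The image lies in the chamber, and the three boundaries go into the mirrors $x_3=0$, $x_1=0$ and $x_2=x_3$, respectively.

The composite map thus preserves each mirror and extends continuously by reflection to all of $\partial\Omega$. The extension $\boldsymbol\phi$ does not increase lengths. It preserves closed octants, so $\boldsymbol\phi(\mathbf r)\cdot\mathbf r\ge0$.

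### B. On the approximation of the functions in $\mathcal W$

**A trace estimate.** Let $h\in L^2(\Sigma)^2$. Let $F$ equal $h(x,z)/\epsilon$ on one of the layers $0<\pm y-x<\epsilon$, and vanish elsewhere. We claim that both traces satisfy

$$
\big\|[(\hat H_{\mathcal C}-\mathrm i)^{-1}F]_\pm\big\|\le C\|h\|,\tag{B1}
$$

with $C$ independent of $\epsilon$.

Let $k$ be the square root of the Dirichlet operator $-\partial_z^2$. Then $L=Zk-\mathrm iP_x$, where $P_x$ is $p_x$ with Dirichlet conditions, and $Z$ is an isometry in the variable $z$ taking sines to multiples of cosines. Let $G_N$ be defined like $G$, but with Neumann conditions in $x$. Expansion in sines and cosines gives $P_xGP_x^\dagger=1-(p_y^2+k^2+1)G_N$. Hence

$$
(p_y-\mathrm i)^{-1}(1-P_xGP_x^\dagger)=(p_y+\mathrm i)G_N+(p_y-\mathrm i)^{-1}k^2G_N .
$$

The factors $Z$ and $Z^\dagger$ are contractions acting only on $z$, so they do not affect Eq. (B1). Apart from these factors, the entries of Eq. (11) are linear combinations of the following operators, where $G'$ is $G$ or $G_N$:

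- Type I: $G'$, $kG$, $(p_y-\mathrm i)^{-1}k^2G'$, $(p_y-\mathrm i)^{-1}kP_xG$ and $(p_y-\mathrm i)^{-1}kGP_x^\dagger$.
- Type II: $P_xG$, $GP_x^\dagger$ and $p_yG'$.

All of them commute with $k$. Fix an eigenvalue of $k$ and put $\mu=(k^2+1)^{1/2}$. By the method of images, the kernel of $G'$ is a signed sum of the functions

$$
g_\mu=\frac1{2\pi}K_0\big(\mu\sqrt{X^2+Y^2}\big),\qquad X=x\mp x'-2ma,\quad Y=y-y',\quad m\in\mathbb Z,
$$

where $K_0$ is the modified Bessel function. We bound the kernels, uniformly in $\mu$, as operators from a source segment $y'=\pm x'+t'$ to a target segment $y=\pm x+t$. The two signs are independent.

For type I, the kernel of $(p_y-\mathrm i)^{-1}$ has modulus at most 1, and

$$
\int g_\mu\,\mathrm dY=\frac{\mathrm e^{-\mu|X|}}{2\mu},\qquad\int|\partial_Xg_\mu|\,\mathrm dY=\frac{\mathrm e^{-\mu|X|}}2 .
$$

Each image term is therefore bounded by $\mu K_0(\mu|X|)+\mu\,\mathrm e^{-\mu|X|}$. The integral of this function over $X\in\mathbb R$ is finite and independent of $\mu$. Schur's test bounds the sum over all images.

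For type II, the kernels are components of $\nabla g_\mu$. At distance $r$, we have $|\nabla g_\mu|\le C\mathrm e^{-r/2}/r$, because $\mu\ge1$. The images with $|m|\ge2$ thus have summable norms. Each remaining image of the source is perpendicular or parallel to the target.

In the perpendicular case, measure arclengths $s,s'$ from the intersection of the two lines. The kernel is at most $C/(|s|+|s'|)$, which defines a bounded operator by Hilbert's inequality.

For parallel lines at distance $d>0$, the Fourier transform of $g_\mu$ along the lines is

$$
\frac{\mathrm e^{-d\sqrt{q^2+\mu^2}}}{2\sqrt{q^2+\mu^2}}.
$$

Its tangential and normal derivatives are therefore Fourier multipliers bounded by $1/2$. Coincident lines occur only for a null set of pairs $(t,t')$.

We now sum the squared estimates over the eigenvalues of $k$, and average over the source parameter $t'$ in the layer. This bounds the trace on $y=\pm x+t$ by $C\|h\|$ for almost every $t$. Continuity in $t$ gives Eq. (B1).

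**The approximation.** Let $\psi\in\mathcal W$. Define $F_\epsilon$ to be $(D-\mathrm i)\psi$ on $S$, $\mathrm i\nu_\pm\psi_\pm/\epsilon$ on the layers $0<\pm y-x<\epsilon$, and zero elsewhere. Put

$$
\varphi_\epsilon=(\hat H_{\mathcal C}-\mathrm i)^{-1}F_\epsilon\in\mathcal T .
$$

For every $\varphi\in\mathcal T$, the definition of $\mathcal W$ gives

$$
\langle\varphi_\epsilon,(D+\mathrm i)\varphi\rangle_{\mathcal C}=\langle F_\epsilon,\varphi\rangle_{\mathcal C}\longrightarrow\langle(D-\mathrm i)\psi,\varphi\rangle-\mathrm i\sum_\pm(\psi_\pm,\nu_\pm\varphi_\pm)=\langle\psi,(D+\mathrm i)\varphi\rangle .
$$

Because $\hat H_{\mathcal C}+\mathrm i$ is onto, $\varphi_\epsilon$ converges weakly to $\psi$ extended by zero. On $S$, we have $(D-\mathrm i)\varphi_\epsilon=(D-\mathrm i)\psi$, so $D\varphi_\epsilon$ converges weakly to $D\psi$ there.

The traces of $\varphi_\epsilon$ are bounded by Eq. (B1). Passing to the limit in Eq. (12) identifies their weak limit points as $\psi_\pm$. Thus $(\psi,D\psi,\psi_+,\psi_-)$ lies in the weak closure of the linear space

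$$
\{(\varphi|_S,\,D\varphi|_S,\,\varphi_+,\,\varphi_-):\ \varphi\in\mathcal T\}.
$$

The weak and norm closures of a linear subspace coincide, which proves the approximation property used in section IV.
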